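\documentclass[12pt, reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem,fullpage,url}
\usepackage[bbgreekl]{mathbbol}
\usepackage{amsfonts}
\DeclareSymbolFontAlphabet{\mathbb}{AMSb}
\DeclareSymbolFontAlphabet{\mathbbl}{bbold}

\newtheorem{theo}[subsubsection]{Theorem}
\newtheorem*{theo*}{Theorem}
\newtheorem{coro}[subsubsection]{Corollary}
\newtheorem{lemm}[subsubsection]{Lemma}
\newtheorem{prop}[subsubsection]{Proposition}
\theoremstyle{definition}
\newtheorem{rema}[subsubsection]{Remark}

\newcommand{\Prism}{{\mathbbl{\Delta}}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\A}{\mathbf{A}}
\newcommand{\Ga}{\mathbf{G}_{\mathrm{a}}}
\newcommand{\bW}{\mathbb{W}}
\newcommand{\oW}{\overline{W}}
\newcommand{\mc}[1]{\mathscr{#1}}
\newcommand{\wh}[1]{\widehat{#1}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\tors}{\mathrm{tors}}
\newcommand{\isomto}{\stackrel{\sim}{\longrightarrow}}
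\newcommand{\Lotimes}{\otimes^{\mathbf{L}}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Spf}{Spf}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator*{\colim}{colim}

\title{The $p$-adic completion of prismatization over $\Z$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Gurney's theorem that the prismatization over $\Z$ of a syntomic scheme, together with its cohomology, recovers the $p$-adic theory of Drinfeld and Bhatt--Lurie after $p$-adic completion. The comparison of cohomology is reduced to an adjunction and a count of dimensions in truncated Witt vectors. It holds with arbitrary coefficients and without quasi-compactness or quasi-separatedness.
\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}

Let $p$ be a prime. Drinfeld \cite{Drinfeld} and Bhatt--Lurie \cite{APC, BL} attach to a bounded $p$-adic formal scheme $\mathfrak{X}$ a stack $\mathfrak{X}^{\Prism_p}$, lying over $\Sigma_p=\Spf(\Z_p)^{\Prism_p}$. The direct image of its structure sheaf is the prismatic cohomology $H_{\Prism_p}(\mathfrak{X})\in D(\Sigma_p)$. Using big Witt vectors in place of $p$-typical ones, Gurney \cite{Gurney} attaches to every scheme $f:X\to\Spec(\Z)$ a morphism $f^{\Prism_\Z}:X^{\Prism_\Z}\to\Sigma_\Z$, and hence a complex
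\[H_{\Prism_\Z}(X):=Rf^{\Prism_\Z}_*(\mc{O}_{X^{\Prism_\Z}})\in D(\Sigma_\Z).\]
His main theorem is the quasi-compact and quasi-separated case of the following.

\begin{theo*}
Let $X$ be a syntomic $\Z$-scheme with $p$-adic completion $X_{\Z_p}$. There are natural isomorphisms
\[X^{\Prism_\Z}\times_{\Spec(\Z)}\Spf(\Z_p)\isomto X_{\Z_p}^{\Prism_p}\quad\text{and}\quad Li_p^*(H_{\Prism_\Z}(X))\isomto H_{\Prism_p}(X_{\Z_p}),\]
where $i_p:\Sigma_p=\Sigma_\Z\times_{\Spec(\Z)}\Spf(\Z_p)\to\Sigma_\Z$ is the projection.
\end{theo*}

The first isomorphism comes, here as in \cite{Gurney}, from the splitting of the big Witt vectors over $\Z_{(p)}$. The difficulty lies in the second. In \cite{Gurney} it is deduced from the compatibility of $H_{\Prism_\Z}(X)$ with arbitrary base change. This rests on a flatness theorem, which is proved by derived deformation theory on the Hodge--Tate stack after a study of the Hodge--Tate locus over all of $\Spec(\Z)$.

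We replace all of this by two observations.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If a stack is built from $p$-torsion free affine schemes, then the complexes on its $p$-adic completion are just the $p$-power torsion complexes on the stack itself. Pullback preserves torsion, and so by adjunction direct image commutes with completion.
\item If $X$ is a complete intersection with equations $h(x)=0$ and $\xi$ is a distinguished Witt vector, then the fibre of $X^{\Prism_\Z}$ over $\xi$ is covered by the scheme of solutions of $h(x)=\xi y$ in Witt vectors. In each finite length this scheme has the expected relative dimension, so it is flat.
\end{enumerate}
We take from \cite{Gurney} its definitions, which are recalled below, but none of its results. The other theorems of that article, such as perfectness and the de Rham comparison over $\Q$, are not treated here. For the origins of the ideas used see (\ref{rema:sources}).

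The article is arranged as follows. Section \ref{sec:prelim} makes (i) precise. Section \ref{sec:witt} contains one lemma on Witt vectors, which Section \ref{sec:sigma} uses to describe $\Sigma_\Z$ over $\Z_{(p)}$. In Section \ref{sec:pris} we carry out (ii) and prove the theorem.

\section{Preliminaries}\label{sec:prelim}

\subsection{Conventions}

\subsubsection{Prestacks}
A prestack is a functor from ordinary rings to animated sets; questions of size are handled by fixing a universe. As in \cite{Gurney}, fibre products of prestacks are not derived. We put
\[Y_{(p)}=Y\times\Spec(\Z_{(p)})\quad\text{and}\quad\wh{Y}=Y\times\Spf(\Z_p).\]
These are the restrictions of $Y$ to $\Z_{(p)}$-algebras and to rings in which $p$ is nilpotent. We write $\iota:\wh{Y}\to Y$ for the projection. A family $(Y_i\to Y)$ is a \emph{cover} if every map $\Spec(R)\to Y$ lifts, fpqc locally on $\Spec(R)$, to members of the family. Covers and colimits of prestacks are preserved by base change.

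\subsubsection{Quasi-coherent complexes}\label{sss:qcoh}
We put $D(Y)=\lim_{\Spec(R)\to Y}D(R)$, and for $f:Y'\to Y$ we let $Rf_*$ be the right adjoint of $Lf^*:D(Y)\to D(Y')$. The functor $D$ turns colimits into limits. By fpqc descent, for a cover $(Y_i\to Y)$ we have
\[D(Y)\isomto\lim_{[q]\in\Delta}\ \prod_{i_0,\ldots,i_q}D(Y_{i_0}\times_Y\cdots\times_YY_{i_q}).\]

\subsubsection{Complete intersections}\label{sss:ci}
We call $\Spec(R[x_1,\ldots,x_d]/(h_1,\ldots,h_c))$ a \emph{complete intersection} over $R$ if its non-empty fibres have dimension $d-c$. We use the following standard facts \cite[Tags 00SS, 00SV, 00SW, 00SY]{Stacks}. A complete intersection is flat over $R$, the $h_i$ form a regular sequence in the local ring of $\A^d_R$ at each of its points, and its principal open subschemes are complete intersections. A syntomic $R$-scheme has an open cover by complete intersections.

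\subsection{Completion and direct images}

Let $D(Y)_\tors\subset D(Y)$ be the full subcategory of those $M$ with $M[1/p]=0$. These subcategories are preserved by pullback. The inclusion has the right adjoint $\Gamma M=\mathrm{fib}(M\to M[1/p])$, and $L\iota^*\Gamma M\isomto L\iota^*M$. We say that $Y$ is \emph{good} if
\[L\iota^*:D(Y)_\tors\to D(\wh{Y})\]
is an equivalence.

\begin{prop}\label{prop:base-change}
Let $f:Y'\to Y$ be any morphism of good prestacks. For all $M\in D(Y')$ the base change map $L\iota^*Rf_*M\to R\wh{f}_*L\iota^*M$ is an isomorphism.
\end{prop}
\begin{proof}
If $T$ and $N$ are complexes on a good prestack and $T$ is torsion, then $\Map(T,N)=\Map(T,\Gamma N)=\Map(L\iota^*T,L\iota^*N)$. Use this on $Y$ and then on $Y'$. For $T\in D(Y)_\tors$ we get
\begin{align*}
\Map(L\iota^*T,L\iota^*Rf_*M)&=\Map(T,Rf_*M)=\Map(Lf^*T,M)\\
&=\Map(L\wh{f}^*L\iota^*T,L\iota^*M)=\Map(L\iota^*T,R\wh{f}_*L\iota^*M),
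\end{align*}
and the composite is induced by the base change map. Every object of $D(\wh{Y})$ has the form $L\iota^*T$, so we are done.
\end{proof}

\begin{lemm}\label{lemm:good}
A prestack $Y$ is good in each of the following cases:
\begin{enumerate}[label=\textup{(\roman*)}]
\item $Y=\Spec(R)$ with $R$ $p$-torsion free;
\item $Y$ is a colimit of good prestacks, or has a cover $(Y_i\to Y)$ for which all the products $Y_{i_0}\times_Y\cdots\times_YY_{i_q}$ are good;
\item $Y_{(p)}$ is good.
\end{enumerate}
\end{lemm}
\begin{proof}
(i) The functor $D(R)_\tors\to D(\wh{Y})=\lim_nD(R/p^n)$ is conservative, because $M\Lotimes_RR/p=0$ implies $M=M[1/p]$. Its right adjoint is $(M_n)\mapsto\Gamma(\lim M_n)$, and it remains to show that the counit is an isomorphism. As $R/p^n\to R/p$ has nilpotent kernel, this can be tested over $R/p$. As $R/p$ is a perfect $R$-complex, the map to be tested is $\lim_n(M_n\Lotimes_RR/p)\to M_1$. Its fibre is
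\[\lim_n\bigl(M_n\Lotimes_{R/p^n}K_n[1]\bigr),\qquad K_n=\Tor_1^R(R/p^n,R/p)=p^{n-1}R/p^nR.\]
This vanishes, since the maps $K_{n+1}\to K_n$ are zero.

(ii) Both $Y\mapsto D(Y)_\tors$ and $Y\mapsto D(\wh{Y})$ inherit the two properties of $D$ in (\ref{sss:qcoh}).

(iii) We have $D(R)_\tors=D(R\otimes\Z_{(p)})_\tors$ for every ring $R$. Hence replacing $Y$ by $Y_{(p)}$ changes neither $D(Y)_\tors$ nor $\wh{Y}$.
\end{proof}

\section{Witt vectors}\label{sec:witt}

\subsection{Reminders}

A reference for the facts recalled here is \cite[\S 1]{Hesselholt}.

\subsubsection{$p$-typical Witt vectors}\label{sss:typical}
Let $W=W_\infty$ be the ring scheme of $p$-typical Witt vectors $a=(a_0,a_1,\ldots)$, let $W_r$ be its quotient of length $r$, and let $g_0,g_1,\ldots$ be the ghost components. Each Witt vector is uniquely of the form $[t]+V(u)$, and
\[V(a)b=V(aF(b)),\qquad V(a)V(b)=pV(ab),\qquad F[t]=[t^p].\]
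The filtration of $W(R)$ by the $V^iW(R)$ is complete, and $a$ acts on the $i$th graded piece by $g_i(a)$. So $a$ is a unit if and only if all the $g_i(a)$ are units. In particular $W^\times$ is the spectrum of a localization of a polynomial ring. If $p$ is nilpotent in $R$, then $a$ is a unit if and only if $a_0$ is.

\subsubsection{Big Witt vectors}\label{sss:big}
Let $\bW$ be the ring scheme of big Witt vectors and $\bW_n$ its quotient indexed by the divisors of $n$.\footnote{Our $\bW$, $\bW_n$, $W$, $W_r$ are written $W$, $W_n$, $W^{(p)}$, $W_{p^{r-1}}$ in \cite{Gurney}.} Let $\bW[F]$ be the common kernel of the Frobenius maps $F_\ell$ for all primes $\ell$. For $a\in\bW(R)$ and $p\nmid m$, write $a^{(m)}$ for the image of $F_m(a)$ in $W(R)$. Over $\Z_{(p)}$, the map $a\mapsto(a^{(m)})_m$ gives isomorphisms of ring schemes \cite[Proposition 1.10]{Hesselholt}
\begin{equation}\label{eq:split}
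\bW\isomto\prod_{p\nmid m}W\quad\text{and}\quad\bW_n\isomto\prod_{m\mid n,\ p\nmid m}W_{v_p(n)+1}.
\end{equation}
We have $[t]^{(m)}=[t^m]$, $(F_pa)^{(m)}=F(a^{(m)})$, and $(F_\ell a)^{(m)}=a^{(\ell m)}$ for $\ell\neq p$. So over $\Z_{(p)}$ the equations of $\bW[F]$ are $F(a^{(1)})=0$ and $a^{(m)}=0$ for $m>1$.

\subsection{Annihilators}

For $a\in W(R)$ we write $\ker(a)$ for the functor sending an $R$-algebra $R'$ to the annihilator of $a$ in $W(R')$, and similarly for $\bW$.

\begin{lemm}\label{lemm:ann}
Let $R$ be a $\Z_{(p)}$-algebra, $a\in W(R)$ and $j\in\{0,1\}$. Then $\ker(a)=\ker(F^j)$ if and only if $a=V^j(u)$ for a unit $u$.
\end{lemm}
\begin{proof}
The formula $V^j(u)y=V^j(uF^j(y))$ gives one direction. Assume that $\ker(a)=\ker(F^j)$. If $j=1$ then $a$ kills $[\epsilon]\in W(R[\epsilon]/\epsilon^2)$, so $a_0=0$. Thus in either case $a=V^j(u)$ for some $u$. If $u$ is not a unit, then some $g_i(u)$ vanishes in a residue field $k$ of $R$. We get a contradiction by finding $y$ with $uF^j(y)=0$ and $F^j(y)\neq0$.

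If $k$ has characteristic $0$, take $y\in W(k)$ whose only non-zero ghost component is $g_{i+j}(y)$. If $k$ has characteristic $p$, then $u$ maps into $VW(k)$, and we take $y=[\epsilon]\in W(k[\epsilon]/\epsilon^{p^{j+1}})$.
\end{proof}

\section{The stack $\Sigma_\Z$}\label{sec:sigma}

\subsection{Distinguished elements}

\subsubsection{Definition of $\Sigma_\Z$}
Following \cite[\S 4]{Gurney}, an element $v\in\bW(R)$ is \emph{Hodge--Tate} if $\ker(v)=\bW[F]$ on $R$-algebras. The subset $\bW_\dist(R)\subset\bW(R)$ consists of the sums $[t]+v$ with $t$ nilpotent and $v$ Hodge--Tate, and $\Sigma_\Z$ is the fpqc quotient stack $\bW_\dist/\bW^\times$.\footnote{The definition presupposes that $\bW^\times$ preserves $\bW_\dist$. To check this, note that being Hodge--Tate can be tested over each $\Z_{(p)}$, as a ring embeds in the product of these localizations. Then use the description in the proof of (\ref{prop:sigma}) and the identity $\lambda([t]+V(u))=[st]+V(F(\lambda)u+[t^p]w)$ for $\lambda=[s]+V(w)$.} An $R$-point of $\Sigma_\Z$ is thus a map of $\bW_R$-modules $\mc{P}\to\bW_R$ which is fpqc locally isomorphic to multiplication on $\bW_R$ by a section of $\bW_\dist$.

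\subsubsection{Definition of $\Sigma_p$}\label{sss:sigma-p}
Define a functor on $\Z_{(p)}$-algebras by
\[W_\dist(R)=\{[t]+V(u): t\in R\text{ nilpotent},\ u\in W(R)^\times\}.\]
By (\ref{sss:typical}), $\wh{W}_\dist$ is the completion of $W$ along the locus $p=a_0=0$, $a_1\neq0$. By definition \cite[1.2.1]{Drinfeld}, $\Sigma_p=\wh{W}_\dist/W^\times$.

\subsection{Local description of $\Sigma_\Z$}

\begin{prop}\label{prop:sigma}
Over $\Z_{(p)}$, the splitting \eqref{eq:split} identifies $\bW_\dist$ with $W_\dist\times\prod_{m>1}W^\times$. Hence the projection $\bW\to W$ induces isomorphisms
\[(\Sigma_\Z)_{(p)}\isomto W_\dist/W^\times\quad\text{and}\quad\wh{\Sigma}_\Z\isomto\Sigma_p.\]
\end{prop}
\begin{proof}
By (\ref{sss:big}), $v$ is Hodge--Tate if and only if $\ker(v^{(1)})=\ker(F)$ and $\ker(v^{(m)})=0$ for $m>1$. By (\ref{lemm:ann}), this says that $v^{(1)}\in V(W^\times)$ and $v^{(m)}\in W^\times$ for $m>1$. Adding the nilpotent element $[t^m]$ does not affect invertibility, so the first claim follows. The factor $\prod_{m>1}W^\times$ then cancels in the quotient by $\bW^\times=W^\times\times\prod_{m>1}W^\times$.
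\end{proof}

A \emph{chart} is a map $\Spec(R)\to\Sigma_\Z$ given by a $p$-torsion free $\Z_{(p)}$-algebra $R$ and an element $\xi\in W_\dist(R)$.

\begin{coro}\label{coro:charts}
A prestack $Y$ over $\Sigma_\Z$ is good if its base change to every chart is good.
\end{coro}
\begin{proof}
The \v{C}ech nerve of the cover $W_\dist\to(\Sigma_\Z)_{(p)}$ has terms
\[W_\dist\times(W^\times)^q\cong\colim_e\ \Spec(\Z_{(p)}[t]/t^e)\times(W^\times)^{q+1},\]
which are colimits of charts. Pull back to $Y_{(p)}$ and apply (ii) and (iii) of (\ref{lemm:good}).
\end{proof}

\section{Prismatization over $\Z$}\label{sec:pris}

\subsection{The ring stacks $\oW_r$}

\subsubsection{Definition of $X^{\Prism_\Z}$}\label{sss:def}
Fix a point $\Spec(R)\to\Sigma_\Z$, given by $\mc{P}\to\bW_R$. The quotient stacks
\[\overline{\bW}_n=\Cone(\mc{P}\otimes_{\bW}\bW_n\to\bW_n)\quad\text{and}\quad\oW_r=\Cone(\mc{P}\otimes_{\bW}W_r\to W_r)\quad(1\leq r\leq\infty)\]
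are sheaves of animated rings on $R$-algebras \cite[\S 1.3]{Drinfeld}. We write $\oW=\oW_\infty$. For a scheme $X$, the prestack $X^{\Prism_\Z}$ over $\Sigma_\Z$ is defined \cite[\S 5.2]{Gurney} by requiring its base change $X^\Prism_R$ to $\Spec(R)$ to be
\[X^\Prism_R(R')=\lim_nX(\overline{\bW}_n(R')),\]
the integers $n$ being ordered by divisibility.

Suppose that $R$ is a $\Z_{(p)}$-algebra. Then \eqref{eq:split} splits $\overline{\bW}_n$ into factors indexed by $m$. By (\ref{prop:sigma}), those with $m>1$ are cones of isomorphisms, hence zero. So $\overline{\bW}_n=\oW_{v_p(n)+1}$, and
\begin{equation}\label{eq:local}
X^\Prism_R(R')=\lim_{r<\infty}X(\oW_r(R')).
\end{equation}

\subsubsection{Explicit form}\label{sss:explicit}
From now on we only consider points $\Spec(R)\to\Sigma_\Z$ which either lift to $W_\dist$ or have $p$ nilpotent in $R$. For these, $\mc{P}\otimes_\bW W\to W$ comes from a map $\alpha:I\to W(R)$, with $I$ an invertible $W(R)$-module, such that
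\begin{itemize}
\item[$(*)$] as $[t]+V(u)$ runs through $\alpha(I)$, each $t$ is nilpotent and the $u$ generate the unit ideal of $W(R)$.
\end{itemize}
In the first case this is clear. In the second it is the description of $\Sigma_p(R)$ by Cartier--Witt divisors (\cite[1.2.2, 1.2.3]{Drinfeld}, \cite[\S\S 3.1, 3.2]{APC}). There one asks that the $u_0$ generate the unit ideal of $R$, which is the same condition by (\ref{sss:typical}).

The sheaf $I\otimes_{W(R)}W_r$ is a direct summand of a finite power of $W_r$, so it has no $H^1$ on affine schemes (cf.\ \cite[1.4.3]{Drinfeld}). Therefore, for every $R$-algebra $R'$,
\begin{equation}\label{eq:cone}
\oW_r(R')=\Cone(I\otimes_{W(R)}W_r(R')\to W_r(R'))\quad\text{and}\quad\oW(R')=\lim_{r<\infty}\oW_r(R').
\end{equation}

\begin{lemm}\label{lemm:top}
For $1\leq r\leq\infty$, the closed subsets $|\Spec(\oW_r(R))|$ and $|\Spec(R)|$ of $|\Spec(W_r(R))|$ are equal.
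\end{lemm}
\begin{proof}
It suffices to treat $r=\infty$. In the notation of $(*)$ the $[t]$ are nilpotent, so a prime of $W(R)$ contains $\alpha(I)$ if and only if it contains all the $V(u)$. We must show that it then contains $V(a)$ for every $a$. Write $a^2=\sum u_ib_i$ using $(*)$. Then $V(a)^2=pV(a^2)=\sum V(u_i)V(b_i)$.
\end{proof}

\begin{coro}\label{coro:opens}
The functor $U\mapsto U^\Prism_R$ sends open subschemes of $X$ to subfunctors of $X^\Prism_R$, preserves finite intersections, and sends open covers to covers.
\end{coro}
\begin{proof}
By \eqref{eq:local} and (\ref{lemm:top}), a point of $X^\Prism_R(R')$ has an underlying continuous map $|\Spec(R')|\to|X|$, functorially in $R'$. The point comes from $U$ exactly when this map lands in $|U|$.
\end{proof}

\subsection{A presentation of $X^{\Prism_\Z}$}

Let $X=\Spec(\Z[x_1,\ldots,x_d]/(h_1,\ldots,h_c))$ be a complete intersection over $\Z$, and let $(R,\xi)$ be a chart. For $2\leq r\leq\infty$ consider the affine $R$-scheme
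\[E_r=\{(x,y)\in W_r^d\times W_r^c: h_i(x)=\xi y_i\text{ for }1\leq i\leq c\}.\]

\begin{prop}\label{prop:flat}
$E_\infty$ is flat over $R$.
\end{prop}
\begin{proof}
As $\mc{O}(E_\infty)=\colim_r\mc{O}(E_r)$, it is enough to show that $E_r$ is a complete intersection over $R$ for finite $r$. It is defined by $cr$ equations in $(d+c)r$ variables, so its non-empty fibres have dimension at least $dr$. We show that they have dimension at most $dr$.

Over an algebraically closed field $k$ we have $\xi=V(u)$ with $u$ a unit, and the equations read
\[h_i(x)=V(uF(y_i)).\]
Reducing modulo $V$ shows that the zeroth coordinates of $x$ form a point of $X_k$. So $x$ lies in $X_k\times\A^{d(r-1)}$, which is empty or has dimension $dr-c$. Once $x$ is fixed the $F(y_i)$ are determined, so each $y_i$ lies in a single coset of the kernel of $F:W_r\to W_{r-1}$. This kernel has dimension one: in characteristic $p$ we have $F(a_0,\ldots,a_{r-1})=(a_0^p,\ldots,a_{r-2}^p)$, and in characteristic $0$ the map $F$ forgets one ghost coordinate. Hence $\dim(E_{r,k})\leq(dr-c)+c=dr$.
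\end{proof}

\begin{prop}\label{prop:syntomic}
If $X$ is syntomic over $\Z$ then $X^{\Prism_\Z}$ is good.
\end{prop}
\begin{proof}
By (\ref{coro:charts}) it suffices to show that $X^\Prism_R$ is good for each chart $(R,\xi)$.

First let $X$ be a complete intersection as above. By (\ref{sss:ci}) the Koszul complex of $h$ resolves $\mc{O}(X)$, so for any animated ring $B$ the space $X(B)$ is the fibre of $h:B^d\to B^c$ over $0$. By \eqref{eq:local} and \eqref{eq:cone}, $X^\Prism_R$ is therefore the fibre of $h:\oW^d\to\oW^c$. Now $\oW$ is the quotient of $W$ by $W$, acting by translation through $\xi$. So $W^d\to\oW^d$ is a cover, and its \v{C}ech nerve has terms $W^d\times W^{dq}$. Its base change to $X^\Prism_R$ is the fibre of
\[W^d\stackrel{h}{\longrightarrow}W^c\longrightarrow\oW^c,\]
which is $E_\infty$. Thus $E_\infty\to X^\Prism_R$ is a cover whose \v{C}ech nerve has terms $E_\infty\times W^{dq}$. These are affine, and they are $p$-torsion free by (\ref{prop:flat}). So $X^\Prism_R$ is good by (i) and (ii) of (\ref{lemm:good}).

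For the general case apply (\ref{coro:opens}) and (ii) of (\ref{lemm:good}) twice. If $X$ is open in a complete intersection, cover it by principal opens of the latter; their finite intersections are complete intersections. If $X$ is arbitrary, cover it by complete intersections; their finite intersections are of the type just treated.
\end{proof}

\subsection{Comparisons}

\subsubsection{The $p$-adic prismatization}\label{sss:padic}
Let $\Spec(R)\to\Sigma_p$ be a point. By definition \cite[Definition 3.1]{BL}, the space of its lifts to $X_{\Z_p}^{\Prism_p}$ is the space of maps of derived formal schemes $\Spec(\oW(R))\to X_{\Z_p}$. By (\ref{lemm:top}), $p$ is nilpotent in $\pi_0(\oW(R))$, so this space is $X(\oW(R))$.\footnote{In \cite{BL} the formal scheme is assumed to have bounded $p$-power torsion, as is the case when $X$ is syntomic. For other $X$ we take this formula as the definition.} It remains to compare it with \eqref{eq:local}.

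\begin{lemm}\label{lemm:limit}
For every scheme $X$, the map $X(\oW(R))\to\lim_{r<\infty}X(\oW_r(R))$ is an isomorphism.
\end{lemm}
\begin{proof}
By (\ref{lemm:top}), both sides are disjoint unions indexed by the continuous maps $\varphi:|\Spec(R)|\to|X|$. Fix $\varphi$. For a derived scheme $T$ over $\oW(R)$, let $X_\varphi(T)\subset X(T)$ consist of the maps which induce $|T|\to|\Spec(R)|\stackrel{\varphi}{\to}|X|$. We must prove the claim for $X_\varphi$. If $\varphi$ lands in an affine open, this follows from \eqref{eq:cone}.

In general, cover $\Spec(R)$ by finitely many principal opens on which this is so, and let $\Spec(R_J)$ be their intersections, for $J$ a non-empty set of indices. For $1\leq r\leq\infty$ put $B=\oW_r(R)$ and $B_J=\oW_r(R_J)$, so that $B=\lim_JB_J$. Since limits commute, it is enough to show that
\[X_\varphi(T)\to\lim_JX_\varphi(T\times_{\Spec(B)}\Spec(B_J))\]
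is an isomorphism for $T=\Spec(B)$, the products being taken in derived schemes. Both sides are Zariski sheaves in the open subscheme $T\subset\Spec(B)$. So we may take $T=\Spec(B[1/b])$ with $\varphi(|T|)$ inside an affine open $\Spec(A)$. Localization commutes with finite limits, so
\[\Map(A,B[1/b])\isomto\lim_J\Map(A,B_J[1/b]).\]
The components which induce $\varphi$ correspond, as the $|\Spec(B_J[1/b])|$ cover $|T|$ by (\ref{lemm:top}).
\end{proof}

\begin{theo}\label{theo:main}
Identify $\Sigma_\Z\times\Spf(\Z_p)$ with $\Sigma_p$ as in \textup{(\ref{prop:sigma})}.
\begin{enumerate}[label=\textup{(\roman*)}]
\item For every scheme $X$ there is an isomorphism $X^{\Prism_\Z}\times\Spf(\Z_p)\isomto X^{\Prism_p}_{\Z_p}$ over $\Sigma_p$, natural in $X$.
\item Let $f:X\to S$ be any morphism between syntomic $\Z$-schemes and let $M\in D(X^{\Prism_\Z})$. Then the base change map
\[L\iota^*Rf^{\Prism_\Z}_*(M)\to Rf^{\Prism_p}_{\Z_p*}(L\iota^*M)\]
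is an isomorphism in $D(S_{\Z_p}^{\Prism_p})$.
\end{enumerate}
\end{theo}
\begin{proof}
(i) Over a point $\Spec(R)\to\Sigma_p$, the fibres of the two sides are $\lim_rX(\oW_r(R))$ and $X(\oW(R))$, by \eqref{eq:local} and (\ref{sss:padic}). They are identified by (\ref{lemm:limit}). All the maps used are induced by projections between rings of Witt vectors, so they are natural in the point and in $X$.

(ii) Both $X^{\Prism_\Z}$ and $S^{\Prism_\Z}$ are good by (\ref{prop:syntomic}), and the completion of $f^{\Prism_\Z}$ is $f^{\Prism_p}_{\Z_p}$ by (i). Apply (\ref{prop:base-change}).
\end{proof}

The theorem of the introduction is the case $S=\Spec(\Z)$, $M=\mc{O}_{X^{\Prism_\Z}}$.

\begin{rema}\label{rema:sources}
The closest earlier work is \cite{Gurney}. The local descriptions in (\ref{prop:sigma}) and (\ref{sss:def}), and the idea of deducing the comparison of stacks from them, are due to Gurney (\S\S 4.2, 5.1 and 5.5 there). The test against $[\epsilon]$ in (\ref{lemm:ann}) extends his argument for $j=0$, and squaring elements of $VW$ as in (\ref{lemm:top}) occurs in his \S 5.1. He also shows that syntomic schemes have flat prismatization, and the equations $h(x)=\xi y$ appear in that proof. What is no longer needed is the invertible module $\mc{V}$, the ring scheme $\bW/\bW[F]$ and the global structure of the Hodge--Tate locus (\S\S 3.2, 3.3, 4.1), the \'etale, fpqc and algebraicity properties of $X^{\Prism_\Z}$ (\S 5.2), the Hodge--Tate torsor built from the cotangent complex (\S 5.3), and the compatibility of cohomology with arbitrary base change (\S 5.5).

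The remaining ingredients also have precedents. The equivalence between torsion and complete complexes behind (\ref{lemm:good}) is well known; see Dwyer--Greenlees \cite{DG}, and Gaitsgory--Rozenblyum \cite[\S 7]{GR} for derived formal completions. The scheme $E_\infty$ is an uncompleted relative of the prismatic envelope of a regular sequence, whose flatness is a result of Bhatt--Scholze \cite[Proposition 3.13]{BS}. Comparing the number of equations with the dimension is familiar from Musta\c{t}\u{a}'s work on jet schemes of complete intersections \cite{Mustata}. Statements such as (\ref{lemm:limit}) are usually proved by Tannaka duality, following Bhatt \cite{Bhatt}.
\end{rema}

\end{document}
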